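\documentclass[12pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amssymb,amsmath,enumitem}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\circl}{\mathbb{S}^1}
\newcommand{\riem}{\Sigma}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Sch}{\mathcal{I}}
\newcommand{\Beu}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sewing along Weil-Petersson class boundaries]{Determinant lines and conformal blocks on Riemann surfaces with Weil-Petersson class boundaries}
\author{Claude}
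\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the sewing operations of chiral conformal field theory, in every genus, to boundary parametrizations of Weil-Petersson (WP) class. The determinant line has holomorphic and associative sewing isomorphisms for this class. The sewing series of a conformal block of a $C_2$-cofinite vertex operator algebra, unitary or not, converges absolutely on a WP-class seam, although such a seam lies on the boundary of the known disk of convergence.

For every quasisymmetric seam, the sewing series is a power of a Fredholm determinant of Grunsky operators, times a function which is continuous up to the seam. We show that this determinant has a boundary value against all $p$-integrable parametrizations exactly when the given parametrization is $p'$-integrable. Thus the WP class is its own dual, and it cannot be enlarged at nonzero central charge. At central charge zero, every quasisymmetric seam can be sewn by Abel summation.
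\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results and preliminaries}\label{se:results}
We begin with the definitions needed to formulate the results. Earlier work is reviewed in Section \ref{se:literature}, and the meaning of the results for conformal field theory is discussed in Section \ref{se:applications}.

Write $\disk=\{|z|<1\}$, $\disk^-=\{|z|>1\}\cup\{\infty\}$ and $\circl=\partial\disk$. A \emph{rigged surface} is a compact Riemann surface $\riem$, possibly disconnected, with $n\geq 0$ boundary curves and orientation-preserving quasisymmetric parametrizations $\phi_i\colon\circl\to\partial_i\riem$, called riggings. Attaching a copy of $\disk^-$ (a \emph{cap}) along each $\phi_i$ gives a closed surface $X(\riem)$, of total genus $g$ say. The \emph{determinant line} of $\riem$ is
\[ \lambda(\riem)=\Lambda^g H^0(X(\riem),K), \]
where $H^0(X,K)$ is the space of holomorphic one-forms on $X$.

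A \emph{seam} is an ordered pair $\sigma=(i,j)$ of distinct boundary curves. For $0<|q|\leq1$, let $\riem_q$ be obtained by attaching the annulus $1\leq|z|\leq1/|q|$ to $\riem$, with $z\sim\phi_i(z)$ on the inner circle and $z\sim\phi_j(1/(qz))$ on the outer one. The sewn surface proper is $\riem_1$. An amplitude of a conformal field theory on $\riem$ determines a power series $Z(q)$, its \emph{sewing series}, whose value at $q$ should be the amplitude on $\riem_q$. Convergence theorems for this series reach $q=1$ when the riggings are analytic. In general they give only $|q|<1$.

Radnell, Schippers and Staubach \cite{RSS} proposed the WP class as the right class of riggings, and studied the jump problem and the Grunsky operator as a step towards the determinant line. Their proposal leads to the following problem.

\begin{description}
\item[Problem] Sew determinant lines and amplitudes along WP-class riggings in every genus, and decide whether a larger class would do.
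\end{description}

For $1\leq p\leq\infty$, a rigging is of \emph{class $p$} if it has a quasiconformal extension whose dilatation is $p$-integrable for the hyperbolic area (Definition \ref{de:class}). Class $2$ is the WP class, and class $\infty$ contains all riggings. To $\riem$ we attach a Grunsky operator $G$, and to a seam the \emph{sewing determinant}
\[ \tau(q)=\det(1-E_qG),\qquad |q|<1, \]
where $E_q$ exchanges the two sides of the seam and multiplies the $k$th Fourier mode by $q^k$. The problem reduces to the behaviour of $\tau$ at the unit circle.

\medskip
\noindent\textbf{Analytic results.}
\begin{enumerate}
\item If the two sides of the seam are of classes $p_i$ and $p_j$ with $1/p_i+1/p_j\geq1$, then $\tau$ extends continuously and without zeros to $\overline\disk$, and $\tau(1)$ is holomorphic in $\riem$ (Theorem \ref{th:tau}).
\smallskip
\item If both sides are of WP class, the Taylor series of $\log\tau$ and of the Grunsky coefficients of $\riem_q$ converge absolutely on $\overline\disk$ (Theorem \ref{th:wiener}).
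\smallskip
\item Let $1<p<\infty$ and $1/p+1/p'=1$. If a rigging is not of class $p'$, then for a generic disk of class $p$ sewn to it, $|\tau(r)|$ is neither bounded above nor bounded away from zero as $r\to1$ (Theorem \ref{th:duality}).
\end{enumerate}

\medskip
\noindent\textbf{Geometric results.}
\begin{enumerate}
\setcounter{enumi}{3}
\item In every genus, and with self-sewing allowed, there are canonical holomorphic isomorphisms $\lambda(\riem)\to\lambda(\riem_1)$ whenever $1/p_i+1/p_j\geq1$. They are associative, with the same signs as for analytic riggings (Theorem \ref{th:line}). If $1/p_i+1/p_j<1$ there is no continuous extension of the analytic sewing (Proposition \ref{pr:none}).
\smallskip
\item Suppose that an amplitude of central charge $c\in\CC$ can be sewn to analytic annuli. Then for any quasisymmetric seam $Z=\tau^{-c/2}Y$, where $\tau$ is the sewing determinant of two collars and $Y$ is continuous on $\overline\disk$. For a WP-class seam, $Z$ converges absolutely on $\overline\disk$ (Theorem \ref{th:amplitude}).
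\smallskip
\item For a $C_2$-cofinite vertex operator algebra, conformal blocks in any genus can be sewn along WP-class seams, and the result is a conformal block (Corollary \ref{co:blocks}). If $c\neq0$, this fails as soon as a single disk outside the WP class is admitted (Corollary \ref{co:sharp}).
\end{enumerate}

\subsection{Literature}\label{se:literature}
The determinant line and its sewing isomorphisms are due to Segal \cite{Segal}. Huang \cite{Huang} treated analytic riggings in genus zero in detail, and Radnell's thesis treated them in higher genus (see the survey \cite{RSSsurvey}). Quasisymmetric sewing of surfaces was developed in \cite{RS}, and the determinant line of a quasisymmetrically rigged surface is studied in \cite{RSSS}. For smooth riggings there are the free fermion theory of Tener \cite{Tener} and the work of Henriques and Tener on annuli \cite{HT}. The convergence of sewing series for $|q|<1$ is a theorem of Gui \cite{Gui}. We use that theorem, as well as an identity of Huang for Virasoro modules. We know of no earlier construction of the sewing isomorphisms for WP-class riggings in all genera, and of no earlier convergence theorem for general conformal blocks on such seams.

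Section \ref{se:grunsky} is largely known material, reproved with the uniform bounds that we need. Theorem \ref{th:faber} appears in other forms in \cite{RSSquasi,Shirazi,SS}. Takhtajan and Teo \cite{TT} and Shen \cite{Shen} proved that the Grunsky operator of a disk is Hilbert-Schmidt exactly for the WP class, and Jones \cite{Jones} treated the other Schatten classes. For a disk sewn to its mirror image, $\tau(1)$ is the determinant $\det(1-G^*G)$ studied in \cite{TT}. Fredholm determinants of sewing data also occur in \cite{MT,AST}. The use of a product of two Hilbert-Schmidt operators to define a determinant goes back to the restricted Grassmannian \cite{PS}.

\section{Grunsky operators of rigged surfaces}\label{se:grunsky}

\subsection{Riggings of class $p$}
Let $\riem^0$ have analytic riggings. They extend to coordinates $z$ on disjoint collars, each a copy of $C_\rho=\{\rho<|z|<1\}$, and the same $z$ serves as coordinate on the caps. For a Beltrami differential $\mu$ on $\riem^0$ with $\|\mu\|_\infty<1$, let $\riem^0_\mu$ be the same surface, with the same riggings and with complex structure $\mu$. We set $\mu=0$ on the caps. By the Beurling-Ahlfors theorem, every rigged surface is isomorphic to some $\riem^0_\mu$, which we call a \emph{model} for it.

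\begin{definition}\label{de:class}
For $1\leq p<\infty$, the curve $\partial_i\riem$ is of \emph{class $p$} if in some model
\[ \|\mu\|_{p,i}^p=\iint_{C_\rho}\frac{|\mu(z)|^p}{(1-|z|^2)^2}\,dA<\infty \]
on the $i$th collar. Every boundary curve is of class $\infty$, and we put $\|\mu\|_{\infty,i}=\|\mu\|_\infty$.
\end{definition}

A quasiconformal map of a collar can be extended quasiconformally once the collar is shrunk \cite{LV}. Hence the class depends only on an arbitrarily thin collar, and one model serves for all boundary curves. Class $2$ says that the conformal map of the cap is WP-class in the sense of \cite{RSS}.

Fix classes $p_1,\dots,p_n$. A function of the rigged surface is \emph{holomorphic} if, for every $\riem^0$, it is a holomorphic function of $\mu$ in the norm $\|\mu\|_\infty+\sum_i\|\mu\|_{p_i,i}$. Beltrami differentials of this kind furnish the charts of the integrable Teichm\"uller spaces \cite{RSSwp,Yan,WM}. Since $(\riem^0_\mu)_q=(\riem^0_q)_\mu$, the sewing of surfaces is holomorphic.

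\subsection{The jump problem and the Grunsky operator}
Let $\Dir$ be the Dirichlet space of holomorphic functions on $\disk$ which vanish at $0$. Matrices are taken in its orthonormal basis $z^k/\sqrt k$, $k\geq1$. Transposes refer to the bilinear form $(x,y)=\sum_k kx_ky_k$, where $x_k,y_k$ are Taylor coefficients.

Let $A(\riem)$ be the space of square-integrable holomorphic one-forms on $\riem$, with $\|\alpha\|^2=i\iint\alpha\wedge\bar\alpha$. In a model, these are the closed $L^2$ forms with $\alpha^{0,1}=\mu\alpha^{1,0}$. For $\|\mu\|_\infty\leq\kappa<1$ the norm is uniformly comparable to the $L^2$ norm on $\riem^0$. On the $i$th collar $\alpha=b_i\,dz/z+du_i$, with $u_i$ in the Sobolev space $H^1$, and we write the trace of $u_i$ on $\circl$ as
\[ \text{const}+x_i(z)+y_i(1/z),\qquad x_i,y_i\in\Dir. \]
The maps $\alpha\mapsto x=(x_i)$ and $\alpha\mapsto y=(y_i)$ into $\Dir^n$ are bounded by the trace theorem. They do not depend on the model, because a quasiconformal map which is the identity on $\circl$ preserves $H^1$ and traces.

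A \emph{marking} is a list $a=(a_1,\dots,a_g)$ of disjoint oriented simple closed curves in $\riem$ whose union disconnects no component. Let $\omega_a\in\lambda(\riem)$ be the wedge product of the holomorphic forms on $X(\riem)$ dual to $a$. These elements are holomorphic frames of $\lambda$. Let $A_a(\riem)$ consist of the forms in $A(\riem)$ whose $a$-periods and $b_i$ all vanish.

A form in $A_a(\riem)$ extends to a closed $L^2$ form on $X(\riem^0)$ with zero $a$-periods, and so does its conjugate. The Riemann bilinear relations and Stokes' theorem on the caps therefore give
\begin{equation}\label{eq:bilinear}
\iint_\riem\alpha\wedge\tilde\alpha=2\pi i\,[(y,\tilde x)-(x,\tilde y)],\qquad
\|\alpha\|^2=2\pi(\|x\|^2-\|y\|^2)
\end{equation}
for $\alpha,\tilde\alpha\in A_a(\riem)$.

\begin{theorem}\label{th:faber}
The map $x\colon A_a(\riem)\to\Dir^n$ is an isomorphism. The \emph{Grunsky operator} $G=G(\riem,a)$, defined by $y=Gx$, is symmetric and satisfies $\|G\|<1$. In a model, $G$ is a holomorphic function of $\mu\in L^\infty$.
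\end{theorem}
\begin{proof}
By the Hodge decomposition, for each $L^2$ form $\eta$ of type $(0,1)$ on $X(\riem^0)$ there is a unique $L^2$ form $\Beu\eta$ of type $(1,0)$ such that $\eta+\Beu\eta$ is closed and has zero $a$-periods. The bilinear relations show that $\Beu$ is an isometry.

Given $x\in\Dir^n$, choose $u\in H^1(\riem^0)$ with traces $x_i$, depending linearly and boundedly on $x$. Extend $\partial u$ and $\bar\partial u$ by zero to the caps and put
\begin{equation}\label{eq:solve}
\eta=(1-\mu\Beu)^{-1}(\mu\,\partial u-\bar\partial u),\qquad \alpha=du+\eta+\Beu\eta\quad\text{on }\riem^0.
\end{equation}
Then $\alpha$ is closed, has zero $a$-periods, and satisfies $\alpha^{0,1}=\mu\alpha^{1,0}$. The closed form $\eta+\Beu\eta$ is holomorphic on the caps, so it contributes nothing to $x_i$ or $b_i$. This proves surjectivity and holomorphy.

Injectivity and symmetry follow from \eqref{eq:bilinear}. Since $\|x\|\leq C\|\alpha\|$, the same identities give $\|y\|^2\leq(1-1/(2\pi C^2))\|x\|^2$.
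\end{proof}

We need two formulas for disks. First, let $f$ be a bounded univalent function on $\disk$ with a quasiconformal extension and $f(0)=0$. Rig the complement of $f(\disk)$ by $z\mapsto f(1/z)$, and write $G_f$ for its Grunsky operator. The differentials of the Faber polynomials in $1/w$ have $x=z^k$, so $G_f$ is the classical Grunsky matrix:
\begin{equation}\label{eq:classical}
(G_f)_{kl}=-\sqrt{kl}\,\gamma_{kl},\qquad \log\frac{f(z)-f(w)}{z-w}=\sum_{k,l\geq0}\gamma_{kl}z^kw^l.
\end{equation}
In particular the Schwarzian derivative of $f$ is
\begin{equation}\label{eq:schwarzian}
S_f(z)=-6\sum_{k,l\geq1}\sqrt{kl}\,(G_f)_{kl}\,z^{k+l-2}.
\end{equation}

Second, let $\Delta_\nu$ be the closed unit disk with the identity rigging and complex structure $\nu$, and write $G_\nu$ for its Grunsky operator. Let $J\colon\Dir\to L^2(\disk,dA/\pi)$ be the isometry $Jx=x'$. Take $u=x$ in \eqref{eq:solve}. The first identity in \eqref{eq:bilinear} uses only that the forms are closed, so we may apply it with $\tilde\alpha=d\tilde x$. This gives
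\begin{equation}\label{eq:disk}
G_\nu=J^t(1-\nu\Beu)^{-1}\nu J,
\end{equation}
where $\Beu$ is now the Beurling transform. The derivative at $\nu=0$ is $\dot G_\nu=J^t\nu J$, with entries
\begin{equation}\label{eq:derivative}
(\dot G_\nu)_{kl}=\frac{\sqrt{kl}}{\pi}\iint_\disk\nu(z)\,z^{k+l-2}\,dA.
\end{equation}

\subsection{Schatten class estimates}
Let $\Sch_p$ be the Schatten class, with $\Sch_\infty$ the space of all bounded operators. For a function $\nu$ on $\disk$, the norm $\|\nu\|_p$ is taken with respect to $(1-|z|^2)^{-2}dA$.

\begin{lemma}\label{le:local}
Let $\|\mu\|_\infty\leq\kappa<1$ on $C_\rho$. On the space of $\mu$-holomorphic $L^2$ forms on $C_\rho$ with $b=0$ and $x=0$, the map $\alpha\mapsto y$ is of trace class. Its trace norm is bounded in terms of $\rho$ and $\kappa$.
\end{lemma}
\begin{proof}
Extend $\alpha$ to $U=\{|z|>\rho\}\cup\{\infty\}$ by setting it equal to $d(y(1/z))$ on $\disk^-$. This extension is a bounded operation, and the result is $\mu$-holomorphic on $U$. Let $w\colon U\to\disk$ be quasiconformal with dilatation $\mu$ and $w(\infty)=0$. By the quasiconformal Schwarz lemma \cite{LV}, $w(\disk^-)\subset s\disk$ for some $s=s(\rho,\kappa)<1$. So $\alpha\mapsto y$ factors through the restriction $A(\disk)\to A(s\disk)$, whose singular values are $s^k$, $k\geq1$.
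\end{proof}

\begin{theorem}\label{th:schatten}
Let $G_{ij}$ be the blocks of $G(\riem^0_\mu,a)$, where $\|\mu\|_\infty\leq\kappa<1$.
\begin{enumerate}
\item For $i\neq j$, the block $G_{ij}$ is of trace class. So is $G_{ii}-G_\nu$, if $\|\nu\|_\infty\leq\kappa$ and $\nu=\mu$ on the $i$th collar $C_\rho$. The trace norms are bounded in terms of $\riem^0$, $\rho$ and $\kappa$.
\item For boundary classes $p_1,\dots,p_n$, the maps $\mu\mapsto G_{ii}\in\Sch_{p_i}$ and $\mu\mapsto G_{ij}\in\Sch_1$, $i\neq j$, are holomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\alpha\in A_a(\riem)$ have $x_j=x$, and $x_k=0$ for $k\neq j$. For $i\neq j$, apply Lemma \ref{le:local} to $\alpha$ on the $i$th collar. For $i=j$, apply it to $\alpha-\beta$, where $\beta\in A(\Delta_\nu)$ has the same $x$. Both $\|\alpha\|$ and $\|\beta\|$ are at most $\sqrt{2\pi}\|x\|$.

(2) For a function $m$ on $\disk$ we have $\|J^*mJ\|\leq\|m\|_\infty$. Since $\sum_k k|z|^{2k-2}=(1-|z|^2)^{-2}$, we also have $\|J^*mJ\|_{\Sch_1}\leq\|m\|_1$. By interpolation,
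\[ \big\||\nu|^{1/2}J\big\|_{\Sch_{2p}}^2=\big\|J^*|\nu|J\big\|_{\Sch_p}\leq\|\nu\|_p. \]
The Neumann series shows that $(1-\nu\Beu)^{-1}\nu=|\nu|^{1/2}B|\nu|^{1/2}$ with $\|B\|\leq1/(1-\kappa)$. So \eqref{eq:disk} gives $\|G_\nu\|_{\Sch_p}\leq\|\nu\|_p/(1-\kappa)$.

Take $\nu$ equal to $\mu$ on the collar and to zero elsewhere. By (1), the maps in (2) are locally bounded in the stated norms. Their matrix entries are holomorphic by Theorem \ref{th:faber}, so the maps are holomorphic.
\end{proof}

\section{Sewing of determinant lines}

\subsection{The sewing determinant}
Let $\sigma=(i,j)$ be a seam. Put $(q^Lx)(z)=x(qz)$, and define $E_q$ on $\Dir^n$ by
\[ (E_qy)_i=q^Ly_j,\qquad (E_qy)_j=q^Ly_i,\qquad (E_qy)_k=0\quad(k\neq i,j). \]
It is a contraction, strongly continuous on $\overline\disk$ together with its adjoint. It is of trace class for $|q|<1$. Let $\Pi$ be the projection of $\Dir^n$ onto the summands with $k\neq i,j$.

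A marking $a$ of $\riem$ induces a marking $a\sigma$ of $\riem_q$. We take $a\sigma=a$ if the seam joins two components, and $a\sigma=(a,\partial_i\riem)$ otherwise.

\begin{lemma}\label{le:compose}
For $0<|q|\leq1$,
\begin{equation}\label{eq:compose}
G(\riem_q,a\sigma)=\Pi\,G(1-E_qG)^{-1}\Pi^*.
\end{equation}
\end{lemma}
\begin{proof}
Compare Laurent series on the attached annulus, and use that $H^1$ functions with equal traces on an analytic curve combine to an $H^1$ function. This shows that $\alpha\in A(\riem)$ extends to an element of $A(\riem_q)$ if and only if
\begin{equation}\label{eq:match}
b_i=-b_j,\qquad x_i=q^Ly_j,\qquad x_j=q^Ly_i.
\end{equation}
For a form in $A_{a\sigma}(\riem_q)$ we have $b_i=0$. This follows from the marking if the seam creates a handle, and from Stokes' theorem otherwise. So $A_{a\sigma}(\riem_q)$ consists of the forms in $A_a(\riem)$ with $x=E_qGx+\Pi^*\Pi x$. Since $\|E_qG\|<1$, we may solve for $x$ in terms of $\Pi x$.
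\end{proof}

For several disjoint seams, let $q$ be a list of parameters and let $E_q$ be the sum of the corresponding operators. On the open polydisk define
\[ \tau(q)=\det(1-E_qG),\qquad \log\tau(q)=-\sum_{m\geq1}\frac1m\tr(E_qG)^m. \]
Powers of $\tau$ always refer to this logarithm. Call a seam \emph{admissible} if its two sides are of classes $p_i,p_j$ with $1/p_i+1/p_j\geq1$.

\begin{theorem}\label{th:tau}
If the seams are admissible, $\tau$ extends to a continuous function without zeros on the closed polydisk. For each $q$ there, $\tau(q)$ is a holomorphic function of the marked rigged surface.
\end{theorem}
\begin{proof}
Write $G=D+T$, where $D$ is the block diagonal part. Then $\|D\|<1$, and $T$ is of trace class by Theorem \ref{th:schatten}. On the open polydisk,
\begin{equation}\label{eq:factor}
\tau(q)=\det\big(1-(1-E_qD)^{-1}E_qT\big)\prod_{\sigma=(i,j)}\det\big(1-q_\sigma^LG_{ii}\,q_\sigma^LG_{jj}\big).
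\end{equation}
Let $p<\infty$. Multiplying a fixed element of $\Sch_p$ by uniformly bounded operators which converge strongly, together with their adjoints, produces convergence in $\Sch_p$ \cite[Chapter 2]{Simon}. This makes the first factor continuous on the closed polydisk.

In each remaining factor we may assume $p_i<\infty$, by symmetry. Then $q_\sigma^LG_{ii}q_\sigma^L$ is continuous in $\Sch_{p_i}$, and H\"older's inequality makes its product with $G_{jj}$ continuous in $\Sch_1$. All the operators whose determinants appear are invertible, so no factor vanishes. Holomorphy follows from \eqref{eq:factor} and Theorem \ref{th:schatten}(2).
\end{proof}

\subsection{The sewing isomorphism}

\begin{theorem}\label{th:line}
For an admissible seam $\sigma$, the isomorphism
\[ s_\sigma\colon\lambda(\riem)\to\lambda(\riem_1),\qquad s_\sigma(\omega_a)=\tau(1)\,\omega_{a\sigma}, \]
does not depend on the marking $a$, and is holomorphic. For two disjoint admissible seams, $s_{\sigma'}s_\sigma=\pm s_\sigma s_{\sigma'}$. The sign depends only on how the seams connect the components of $\riem$. In particular, sewing is strictly associative on the even powers of $\lambda$.
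\end{theorem}
\begin{proof}
Holomorphy is part of Theorem \ref{th:tau}.

\emph{Independence of the marking.} Let $A_\sigma$ be the space of $\alpha\in A(\riem)$ with $b_k=0$ for $k\neq i,j$. Let $\ell\colon A_\sigma\to\CC^{g'}$ give the periods along the curves of $a\sigma$, so that $g'$ is $g$ or $g+1$. Put $T_q=x-E_qy$ and
\[ B_q=(T_q,\ell)\colon A_\sigma\to\Dir^n\oplus\CC^{g'}. \]
The kernel of $T_0$ is $H^0(X(\riem),K)$, enlarged, if the seam creates a handle, by a differential with simple poles at the centres of the caps $i$ and $j$. By Theorem \ref{th:faber}, $B_0$ is invertible, and
\[ B_qB_0^{-1}=\begin{pmatrix}1-E_qG&*\\0&1\end{pmatrix}. \]
Hence $B_q^{-1}$ exists and is strongly continuous on $\overline\disk$, and $\det(B_qB_0^{-1})=\tau(q)$ for $|q|<1$. By \eqref{eq:match}, the kernel of $T_1$ is $H^0(X(\riem_1),K)$.

Use tildes for a second marking, and let $m_q=\tilde\ell\circ(\ell|_{\ker T_q})^{-1}$. This matrix is continuous on $\overline\disk$. The operator $\tilde B_qB_q^{-1}$ is a finite rank perturbation of the identity, with determinant $\det m_q$. Computing $\det(\tilde B_qB_0^{-1})$ in two ways gives
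\[ \tilde\tau(q)\det m_0=\tau(q)\det m_q \]
for $|q|<1$, and so for $q=1$.

By definition $\omega_{a\sigma}=(\det m_1)\,\omega_{\tilde a\sigma}$. Also $\omega_a=(\det m_0)\,\omega_{\tilde a}$, since the additional period along $\partial_i\riem$, if present, is common to $\ell$ and $\tilde\ell$ and vanishes on $H^0(X(\riem),K)$. So the two markings define the same map.

\emph{Associativity.} Let $E_q$ and $E'_{q'}$ belong to $\sigma$ and $\sigma'$. We have
\[ 1-(E_q+E'_{q'})G=\big(1-E'_{q'}G(1-E_qG)^{-1}\big)(1-E_qG). \]
For $0<|q|<1$ and $|q'|<1$, Lemma \ref{le:compose} turns this into
\[ \tau_{\sigma,\sigma'}(q,q')=\tau_\sigma(q)\,\det\big(1-G(\riem_q,a\sigma)E'_{q'}\big). \]
Let $q\to1$. The Grunsky operators converge strongly by \eqref{eq:compose}, and $E'_{q'}$ is of trace class, so the identity persists at $q=1$. Now let $q'\to1$. We obtain
\[ s_{\sigma'}s_\sigma(\omega_a)=\tau_{\sigma,\sigma'}(1,1)\,\omega_{a\sigma\sigma'}. \]
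The scalar is symmetric in the two seams, by the joint continuity in Theorem \ref{th:tau}. Each of the markings $a\sigma\sigma'$ and $a\sigma'\sigma$ consists of $a$ followed by a basis of the lattice spanned by the two seams in the homology of the final capped surface. The change of basis has determinant $\pm1$, and this is the sign.
\end{proof}

\begin{remark}
The line $\lambda(\riem)$ is the determinant line of the surjective Fredholm operator $\alpha\mapsto x$ on forms with all $b_k=0$. This is the version for one-forms of the projection used in \cite{Segal,Huang}. For analytic riggings $T_1-T_0$ is of trace class, and $s_\sigma$ is the isomorphism attached to a trace class perturbation, as in Segal's construction. In general $\tau(r)$, $0<r<1$, is the sewing determinant of the analytic seam obtained by attaching a thin annulus to each side. So $s_\sigma$ is a limit of analytic sewing isomorphisms.
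\end{remark}

\subsection{Absolute convergence}
Let $W$ be the Banach algebra of power series $\sum c_kq^k$ with norm $\sum|c_k|<\infty$. We use the following form of the Wiener-L\'evy theorem.

\begin{lemma}\label{le:levy}
Let $\mathcal E$ be a Banach space, and let $v(q)=\sum_{k\in\mathbb Z}v_kq^k$ on $\circl$, with $v_k\in\mathcal E$ and $\sum\|v_k\|<\infty$. Suppose that near each $q_0\in\circl$ a function $Y$ equals $\Phi\circ v$ for some $\Phi$ holomorphic near $v(q_0)$. Then the Fourier series of $Y$ converges absolutely.
\end{lemma}
\begin{proof}
Let $\chi_\epsilon$ be the trapezoid function equal to $1$ within $\epsilon$ of $q_0$ and to $0$ beyond $2\epsilon$. The $\ell^1$ norms of the Fourier coefficients of $\chi_\epsilon$ are bounded, and those of $w_\epsilon=\chi_\epsilon\cdot(v-v(q_0))$ tend to zero. The latter is Wiener's lemma for trigonometric polynomials $v$, and follows in general by density.

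The Taylor series of $\Phi$ at $v(q_0)$ has $m$-linear coefficients of norm at most $CR^m$. Hence $\Phi(v(q_0)+w_\epsilon)$ has summable Fourier coefficients for small $\epsilon$. It agrees with $Y$ near $q_0$. A smooth partition of unity completes the proof.
\end{proof}

In particular, an element of $W$ without zeros on $\overline\disk$ has its logarithm and all its complex powers in $W$.

\begin{theorem}\label{th:wiener}
If both sides of a seam are of WP class, then $\log\tau\in W$. The matrix entries of $G(\riem_q,a\sigma)$ belong to $W$ and have uniformly bounded norms.
\end{theorem}
\begin{proof}
Let $\mathcal M$ be the space of matrices with entries in $W$ and finite norm $(\sum_{k,l}\|m_{kl}\|_W^2)^{1/2}$. By the Cauchy-Schwarz inequality it is a Banach algebra, and $\|\tr(AB)\|_W\leq\|A\|\|B\|$. The compression of $E_qG$ to the summands $i$ and $j$ is
\[ P(q)=\begin{pmatrix}q^LG_{ji}&q^LG_{jj}\\ q^LG_{ii}&q^LG_{ij}\end{pmatrix}, \]
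and $\tau=\det(1-P)$. Each entry of $P$ is a monomial in $q$. By Theorem \ref{th:schatten}, $P\in\mathcal M$, and the $W$-norms of its diagonal entries are summable.

Split the basis into a finite part and a remainder, so that the remainder block has $\|P_{22}\|_{\mathcal M}<1$. The Neumann and logarithmic series give $(1-P_{22})^{-1}\in1+\mathcal M$ and $\log\det(1-P_{22})\in W$. The Schur complement
\[ Q=1-P_{11}-P_{12}(1-P_{22})^{-1}P_{21} \]
is a finite matrix over $W$. It is invertible at every point of $\overline\disk$, because $1-P(q)$ is. Therefore $\log\det Q$ and the entries of $Q^{-1}$ lie in $W$. Since $\tau=\det(1-P_{22})\det Q$, we get $\log\tau\in W$. Block inversion gives $(1-P)^{-1}\in1+\mathcal M$.

By \eqref{eq:compose}, an entry of $G(\riem_q,a\sigma)$ is the sum of an entry of $G$ and a term $u^t(1-P)^{-1}E_qu'$. Here $u$ and $u'$ are parts of a row and a column of $G$, so they have norm at most one. The $W$-norm of the entry is thus at most $2+\|(1-P)^{-1}-1\|_{\mathcal M}$.
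\end{proof}

\section{Sewing of conformal blocks}

\subsection{Amplitudes and annuli}
Let $M=\bigoplus_{k\geq0}M_k$ be a Virasoro module of central charge $c\in\CC$, with $\dim M_k<\infty$ and $L_0=h+k$ on $M_k$. No inner product is assumed. Let $M'$ be the contragredient module, and let $\varepsilon_k\in M_k\otimes M_k'$ be the canonical element. A conformal germ $f(z)=f'(0)\exp(\sum_{m\geq1}c_mz^{m+1}\partial_z)z$ acts on $M$ and $M'$ by the change of coordinates
\[ R(f)=f'(0)^{L_0-h}\exp\Big(\sum_{m\geq1}c_mL_m\Big). \]

Fix a seam $(i,j)$ of $\riem$. Surround the caps $i$ and $j$ in $X(\riem)$ by slightly larger disjoint disks with analytic boundaries, which avoid the other caps. Let $\xi_1,\xi_2$ map these disks conformally onto $\disk$, sending the centres of the caps to $0$. In these coordinates the caps are $f_1(\disk)$ and $f_2(\disk)$, where $f_1,f_2$ are univalent functions of $\zeta=1/z$.

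Once the states at the other boundary curves are fixed, an amplitude written in the coordinates $\xi_1,\xi_2$ is a linear functional $\psi$ on $M\otimes M'$. Its \emph{sewing series} for the given riggings is
\[ Z(q)=\sum_{k\geq0}q^k\,\psi\big((R(f_1)\otimes R(f_2))\,\varepsilon_k\big). \]

An annulus with analytic riggings is given by a triple $(F_1,F_2,t)$. Here $F_1,F_2$ are univalent near $\overline\disk$, with value $0$ and derivative $1$ at the origin, $t\neq0$, and $tF_1(z)F_2(w)\neq1$ on $\overline\disk\times\overline\disk$. The annulus is the complement in the sphere of the caps $(1/F_1)(\disk)$ and $tF_2(\disk)$. Its amplitude is the bilinear form
\[ (m',m)\longmapsto\big\langle R(F_1)m',\,t^{L_0-h}R(F_2)m\big\rangle \]
on $M'\times M$. Denote the components of this form by $\Theta_{kl}(F_1,F_2,t)\in M_k\otimes M_l'$.

\begin{definition}\label{de:analytic}
The functional $\psi$ \emph{can be sewn to analytic annuli} if the series
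\[ \Phi(F_1,F_2,t)=\sum_{k,l\geq0}\psi\big(\Theta_{kl}(F_1,F_2,t)\big) \]
converges absolutely and locally uniformly on every finite-dimensional holomorphic family of such triples.
\end{definition}

Let $N$ be the disjoint union of the collars $\overline\disk\setminus f_1(\disk)$ and $\overline\disk\setminus f_2(\disk)$. Their inner curves $i,j$ keep the riggings of $\riem$, and their outer curves, labelled $1,2$, are rigged by the identity. For $0<|q|\leq1$ the sewn surface $N_q$ is an annulus with analytic riggings. Let $(F_{1,q},F_{2,q},t_q)$ be its triple. The sewing determinant of $N$ is
\[ \tau_N(q)=\det(1-q^LG_{f_1}q^LG_{f_2}). \]

Huang's sewing identity for the Virasoro algebra \cite[Chapters 2--4]{Huang} reads as follows in this notation. There is a power series $\Gamma(q)$, depending on $f_1,f_2$ but not on $M$, such that
\begin{equation}\label{eq:huang}
\sum_{k}q^k(R(f_1)\otimes R(f_2))\varepsilon_k
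=e^{c\Gamma(q)}\Big(\frac{t_q}{qf_1'(0)f_2'(0)}\Big)^{h}\sum_{k,l}\Theta_{kl}(F_{1,q},F_{2,q},t_q).
\end{equation}
The identity holds in each component $M_k\otimes M_l'$, between power series in $q$.

To identify $\Gamma$, take for $M$ the Fock space of the free boson, with $c=1$ and $h=0$, and consider the component in $M_0\otimes M_0'$. The right side is $e^{\Gamma(q)}$. By Wick's theorem, the vacuum component of $R(f)$ is the Gaussian functional whose covariance, in normalized oscillators, is the matrix $\sqrt{kl}\,\gamma_{kl}$ of \eqref{eq:classical}. The pairing of two Gaussian functionals with covariances $A$ and $B$ is $\det(1-q^LAq^LB)^{-1/2}$. Hence
\begin{equation}\label{eq:gamma}
\Gamma=-\tfrac12\log\tau_N.
\end{equation}

\subsection{Factorization and convergence of the sewing series}

\begin{theorem}\label{th:amplitude}
Suppose that $\psi$ can be sewn to analytic annuli. For any quasisymmetric seam, $Z$ converges on $\disk$ and $Z=\tau_N^{-c/2}\,Y$ there. The function $Y$ is holomorphic on $\disk$, continuous on $\overline\disk$, and given for $q\neq0$ by
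\[ Y(q)=\Big(\frac{t_q}{qf_1'(0)f_2'(0)}\Big)^h\,\Phi(F_{1,q},F_{2,q},t_q). \]
Consequently:
\begin{enumerate}
\item if $c=0$, or if the seam is admissible, then $Z$ extends continuously to $\overline\disk$;
\item if both sides of the seam are of WP class, then the series $Z$ converges absolutely on $\overline\disk$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the annulus as a function of $q$.} Let $w$ be the coordinate on the capped annulus $N_q$ in which the caps are $1/F_{1,q}$ and $t_qF_{2,q}$. The form $dw$ has $x_1=z$, $x_2=0$ and $y_2=t_qF_{2,q}$. The form $d(t_q/w)$ behaves in the same way with the indices exchanged. Hence
\begin{equation}\label{eq:v}
v(q):=(t_qF_{1,q},\,t_qF_{2,q})=\big(G(N_q)_{12}\,z,\ G(N_q)_{21}\,z\big).
\end{equation}
By \eqref{eq:compose}, the Taylor coefficients of this pair are holomorphic in $q\in\disk$, continuous on $\overline\disk$, and zero at $q=0$. In $N$ itself, $G_{i1}z=f_1$ and $G_{j2}z=f_2$. So \eqref{eq:compose} and the symmetry of $G$ give $t_q=qf_1'(0)f_2'(0)+O(q^2)$. Therefore $t_q/q$ has no zeros on $\overline\disk$, and the normalized functions $F_{1,q},F_{2,q}$ are holomorphic at $q=0$.

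Choose $s<1$ such that $s\disk$ contains the closures of $f_1(\disk)$ and $f_2(\disk)$. Apply \eqref{eq:v} also to the smaller collars with outer circles $|\xi|=s$, rigged by $z\mapsto sz$. This replaces $t$ by $t/s^2$ and $F(\zeta)$ by $sF(\zeta/s)$. Hence the $k$th Taylor coefficient of $v(q)$ is $s^{k+1}$ times the corresponding coefficient for the smaller collars. It is therefore $O(s^k)$, uniformly on $\overline\disk$. For a WP-class seam it is $O(s^k)$ in the norm of $W$, by Theorem \ref{th:wiener}.

Fix $1<R<1/s$. Let $\mathcal E$ be the Banach space of pairs of bounded holomorphic functions on $R\disk$ which vanish at $0$ and have the same derivative there. We have shown that $v\colon\overline\disk\to\mathcal E$ is continuous, and holomorphic on $\disk$. In the WP case, $v(q)=\sum v_kq^k$ with $\sum\|v_k\|_{\mathcal E}<\infty$.

\emph{Step 2: holomorphy of $\Phi$.} The pairs $(tF_1,tF_2)$ which come from analytic annuli form an open set $\mathcal U\subset\mathcal E$. It contains $v(q)$ for $0<|q|\leq1$. By hypothesis, $\Phi$ is holomorphic on the intersection of $\mathcal U$ with each complex line. It is also a pointwise limit of continuous functions, so by Baire's theorem it is bounded near some point of each component of $\mathcal U$. By Zorn's theorem \cite{Zorn,Mujica}, a function on a domain in a Banach space with these two properties is holomorphic.

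\emph{Step 3: the factorization.} The series $\sum_{k,l}\psi(\Theta_{kl}(F_{1,q},F_{2,q},t_q))$ converges locally uniformly for $0<|q|<1$. Its terms are holomorphic at $q=0$, so by the maximum principle it converges locally uniformly on $\disk$. Thus $Y$ is holomorphic on $\disk$, and by Steps 1 and 2 it is continuous on $\overline\disk$.

The operators $R(f)$ do not raise weights. So by \eqref{eq:huang} the term with indices $k,l$ is $O(q^{\max(k,l)})$, and we may apply $\psi$ to \eqref{eq:huang} one power of $q$ at a time. With \eqref{eq:gamma}, this shows that $Z$ is the Taylor series of $\tau_N^{-c/2}Y$.

\emph{Step 4: boundary values.} The inner curves of $N$ have the same classes as those of $\riem$. So (1) follows from Theorem \ref{th:tau}. In the WP case, $\tau_N^{-c/2}$ and $(t_q/q)^h$ lie in $W$ by Theorem \ref{th:wiener}. Lemma \ref{le:levy} shows that $\Phi\circ v$ has an absolutely convergent Fourier series on $\circl$. Hence $Z\in W$.
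\end{proof}

We now verify the hypothesis for conformal blocks. Let $\mathbb V$ be an $\mathbb N$-graded $C_2$-cofinite vertex operator algebra, and let all modules be finitely generated. Gui's theorem \cite[Section 13]{Gui} concerns a holomorphic family of conformal blocks on compact, possibly disconnected, pointed Riemann surfaces. The surfaces are sewn along several pairs of points, whose coordinate disks are disjoint, contain no other marked point, and have radii $r_k,\rho_k$. The theorem states that the sewing series converges absolutely and locally uniformly for $0<|q_k|<r_k\rho_k$, and that its sum is a conformal block on the sewn surface. Each component must carry a marked point which is not sewn. This can be arranged by inserting the vacuum \cite{Gui2}.

\begin{corollary}\label{co:blocks}
Let $\riem$ be a rigged surface of any genus, with $\mathbb V$-modules placed at the centres of its caps. Suppose that a seam carries an irreducible module $M$ and its contragredient, and that both of its sides are of WP class. Then the sewing series of every conformal block on $X(\riem)$ converges absolutely at $q=1$, and its sum is a conformal block on $X(\riem_1)$.

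If the seam is only admissible, or if $c=0$ and the seam is any quasisymmetric one, the same holds with Abel summation in place of absolute convergence.
\end{corollary}
\begin{proof}
The amplitude of an analytic annulus is a conformal block on the sphere, and it depends holomorphically on the triple. The series $\Phi$ is its sewing with $\psi$ along two pairs of points, with both parameters equal to $1$. All four coordinates extend beyond the closed unit disk, so Gui's theorem applies.

Thus $\psi$ can be sewn to analytic annuli. Moreover $\Phi(F_{1,1},F_{2,1},t_1)$, as a function of the remaining states, is a conformal block on the surface obtained by replacing $N$ with $N_1$. That surface is $X(\riem_1)$. By Theorem \ref{th:amplitude}, the sum of the sewing series differs from this block by a scalar which does not depend on those states.
\end{proof}

\section{Sharpness of the Weil-Petersson class}

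\subsection{The dual of the class $p$}
For $1<p<\infty$, give the bounded functions on $\disk$ the norm $\|\nu\|=\|\nu\|_\infty+\|\nu\|_p$, where finite. Let $\mathcal B_p$ be the set of $\nu$ with $\|\nu\|_\infty<1$ in the closure of the compactly supported functions. It is an open subset of a Banach space.

\begin{theorem}\label{th:duality}
Let $1<p<\infty$ and $1/p+1/p'=1$. Let $\partial_i\riem$ be any quasisymmetrically rigged boundary curve, and let $\tau_\nu$ be the determinant for sewing $\Delta_\nu$ to it.
\begin{enumerate}
\item If $\partial_i\riem$ is of class $p'$, then $\tau_\nu(r)$ has a finite nonzero limit as $r\to1$, for every $\nu\in\mathcal B_p$.
\item If it is not, then for each complex $c\neq0$ there is a dense $G_\delta$ set of $\nu\in\mathcal B_p$ such that
\[ \limsup_{r\to1}|\tau_\nu(r)^c|=\infty,\qquad \liminf_{r\to1}|\tau_\nu(r)^c|=0. \]
\end{enumerate}
\end{theorem}
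\begin{proof}
Part (1) is contained in Theorem \ref{th:tau}. For (2), put
\[ \Lambda_r(A,B)=\log\det(1-r^LA\,r^LB),\qquad 0<r<1, \]
so that $\log\tau_\nu(r)=\Lambda_r(G_{ii},G_\nu)$. Suppose that $\|A\|,\|A'\|\leq\kappa<1$ and $\|B\|,\|B'\|\leq1$. Telescoping each term of the logarithmic series gives
\begin{equation}\label{eq:lipschitz}
|\Lambda_r(A,B)-\Lambda_r(A',B')|\leq\frac{\|A-A'\|_{\Sch_1}+\|B-B'\|_{\Sch_1}}{1-\kappa}.
\end{equation}

For each $m$, the set of $\nu$ with $\re(c\log\tau_\nu(r))\leq m$ for all $r$ is closed in $\mathcal B_p$. We show that if one of these sets has an interior point, then $\partial_i\riem$ is of class $p'$. Part (2) then follows from Baire's theorem, applied with $c$ and with $-c$.

Suppose then that such a set contains a ball. We may take its centre $\nu_0$ to have compact support. By Theorem \ref{th:schatten}(1), $G_{\nu_0+\nu}-G_\nu$ is bounded in trace norm for small $\nu$. Choose a rigged disk which shares a collar with $\partial_i\riem$, and let $f$ be the univalent map of its cap. Then $G_{ii}-G_f$ is also of trace class. By \eqref{eq:lipschitz}, there are $m'$ and $\delta>0$ such that
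\[ \re\big(c\,\Lambda_r(G_f,G_\nu)\big)\leq m'\qquad\text{for all $r$ and all $\nu\in\mathcal B_p$ with }\|\nu\|<\delta. \]
The function $\nu\mapsto\Lambda_r(G_f,G_\nu)$ is holomorphic and vanishes at $0$. By the Borel-Carath\'eodory inequality, its derivative at $0$ is bounded independently of $r$. By \eqref{eq:schwarzian} and \eqref{eq:derivative}, that derivative is
\[ -\tr(r^LG_f\,r^L\dot G_\nu)=\frac{r^2}{6\pi}\iint_\disk\nu(z)\,S_f(rz)\,dA. \]
Letting $r\to1$, we obtain for all bounded compactly supported $\nu$
\[ \Big|\iint_\disk\nu\,S_f\,dA\Big|\leq C(\|\nu\|_\infty+\|\nu\|_p). \]

Put $\beta(z)=(1-|z|^2)^2|S_f(z)|$. It is at most $6$, by the Kraus-Nehari inequality. Take $\nu=\beta^{p'-1}\overline{S_f}/|S_f|$ on a compact set and $\nu=0$ elsewhere. If $I$ is the integral of $\beta^{p'}(1-|z|^2)^{-2}$ over that set, we get $I\leq C(6^{p'-1}+I^{1/p})$. So $I$ is bounded independently of the set, and $\|\beta\|_{p'}<\infty$.

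By the mean value inequality, $\beta(z)\to0$ as $|z|\to1$. The local Ahlfors-Weill theorem of Becker and Pommerenke \cite{BP} states that a conformal map onto a Jordan domain with this property has a quasiconformal extension whose dilatation at $1/\bar z$ has modulus $\beta(z)/2$, for $z$ near $\circl$. Thus the boundary of the chosen disk is of class $p'$, and so is $\partial_i\riem$.
\end{proof}

The simplest amplitude in a conformal field theory is the vacuum amplitude of a disk. For two disks it corresponds to $h=0$, with $\psi(\varepsilon_0)=1$ and $\psi=0$ on $M_k\otimes M_l'$ for $(k,l)\neq(0,0)$. The coordinates $\xi_1,\xi_2$ are here M\"obius coordinates on the two capped spheres.

\begin{corollary}\label{co:sharp}
Let $c\neq0$. A rigged disk is of WP class if and only if its vacuum sewing series with every WP-class disk is Abel summable at $q=1$. In that case all these series converge absolutely.
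\end{corollary}
\begin{proof}
Here $\Phi=1$, so $Z=\tau_N^{-c/2}$, and $\tau_N$ is the sewing determinant of the two disks. Apply Theorem \ref{th:amplitude}, and Theorem \ref{th:duality} with $p=2$.
\end{proof}

\subsection{Pairs of classes which cannot be sewn}
The next result excludes other summation methods as well, provided that they give a continuous sewing law.

\begin{proposition}\label{pr:none}
Let $1/p_1+1/p_2<1$. The function $\det(1-G_\mu G_\nu)$, defined for compactly supported $\mu$ and $\nu$, is unbounded on every neighbourhood of $(0,0)$ for the norms of the classes $p_1$ and $p_2$. Hence the sewing isomorphism of analytic disks has no continuous extension to these classes.
\end{proposition}
\begin{proof}
If the function were bounded near $(0,0)$, the Cauchy estimates would give
\[ |\tr(\dot G_\mu\dot G_\nu)|\leq C(\|\mu\|_\infty+\|\mu\|_{p_1})(\|\nu\|_\infty+\|\nu\|_{p_2}). \]
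For $\nu(z)=\overline{\mu(\bar z)}$, the left side is $\|\dot G_\mu\|_{\Sch_2}^2$, by \eqref{eq:derivative}.

Fix a compactly supported $\mu_0$ with $\dot G_{\mu_0}\neq0$. Pulling $\mu_0$ back by an automorphism of $\disk$ preserves $\|\mu_0\|_p$. It also preserves $\|\dot G_{\mu_0}\|_{\Sch_2}$, since automorphisms act unitarily on the Dirichlet space modulo constants. As the support moves to the boundary, the entries \eqref{eq:derivative} tend to zero, so these operators tend weakly to zero in $\Sch_2$.

We can therefore choose $m$ pull-backs with disjoint supports whose sum $\mu$ satisfies $\|\dot G_\mu\|_{\Sch_2}^2\geq\frac m2\|\dot G_{\mu_0}\|_{\Sch_2}^2$. This gives $m\leq C'm^{1/p_1+1/p_2}$ for all $m$, which is false.
\end{proof}

\section{Applications}\label{se:applications}
In Segal's definition \cite{Segal}, a chiral conformal field theory assigns amplitudes to rigged surfaces, compatibly with sewing, and its central charge is recorded by a power of the determinant line. Radnell and Schippers \cite{RS} identified the moduli space of quasisymmetrically rigged surfaces with a quotient of Teichm\"uller space. This raised the question whether the theory can be defined on that whole space. The authors of \cite{RSS} expected that quasisymmetry might be too weak, and that the WP class would be the right replacement.

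The results above answer the question at the level of determinant lines and sewing series. By Theorem \ref{th:line}, the determinant line has its full sewing structure over the WP-class moduli spaces of all genera. By Corollary \ref{co:blocks}, the conformal blocks of a $C_2$-cofinite vertex operator algebra can be sewn there. No positivity is used, so the corollary covers non-unitary theories such as the non-unitary minimal models. For these the Cauchy-Schwarz inequality in a Hilbert space of states is not available. Its role is played by the Hilbert-Schmidt property of the Grunsky operator, through Theorem \ref{th:wiener}.

The factorization in Theorem \ref{th:amplitude} also locates the obstruction. The factor $Y$ depends only on the analytic annulus around the seam and on the first derivatives $f_1'(0),f_2'(0)$, and it is continuous up to any quasisymmetric seam. The remaining factor $\tau_N^{-c/2}$ is the same for all theories of central charge $c$. So quasisymmetric riggings suffice for Abel summation when $c=0$. When $c\neq0$, a rigging of class $p>2$ can still be sewn to a partner of class $p'$. The WP class is the largest of the classes $p$ in which any two riggings can be sewn, and by Corollary \ref{co:sharp} no further disk can be added to it.

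We have not constructed a Hilbert space of states, and we have assumed that $L_0$ is diagonalizable on the module carried by the seam. Theorem \ref{th:amplitude} also takes convergence for analytic annuli as an input. It therefore applies to any further theory for which that convergence is established.

\end{document}
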